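\documentclass{article}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{theorem}
\usepackage{hyperref}
\theoremstyle{change}
\newtheorem{definition}{Definition:}[section]
\newtheorem{proposition}[definition]{Proposition:}
\newtheorem{theorem}[definition]{Theorem:}
\newtheorem{lemma}[definition]{Lemma:}
{\theorembodyfont{\rmfamily}\newtheorem{remark}[definition]{Remark:}}
{\theorembodyfont{\rmfamily}\newtheorem{example}[definition]{Example:}}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1:}}{\hspace*{\fill}$\Box$\medskip}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\CC}{\mathcal{C}}
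\newcommand{\EC}{\mathcal{E}}
\newcommand{\RC}{\mathcal{R}}
\newcommand{\DC}{\mathcal{D}}
\newcommand{\NC}{\mathcal{N}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Jordan decomposition and the recurrent set of endomorphisms of locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every positive orbit of a continuous endomorphism of a locally compact group is either relatively compact or tends to infinity, and that the closure of the recurrent set is the subgroup of points lying on relatively compact full orbits. We decide when the recurrent set is closed; for flows of automorphisms it always is. On a connected Lie group we compute this subgroup from a Jordan decomposition modulo the central torus. This extends a theorem of Ayala, Da Silva and Jouan on flows of automorphisms of connected Lie groups, and corrects it when the central torus is nontrivial.
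\end{abstract}

\section{Introduction}

The drift of a linear control system on a connected Lie group $G$ generates a flow of automorphisms $\{\varphi_t\}_{t\in\R}$ (see \cite{AT}), and this has motivated the study of recurrence for such flows. Ayala, Da Silva and Jouan \cite{ADJ} showed that $\varphi_t$ is a commuting product $\varphi_t^{\EC}\circ\varphi_t^{\HC}\circ\varphi_t^{\NC}$ of an elliptic, a hyperbolic and a nilpotent flow. Their main theorem states that the recurrent set is
\begin{equation}\label{old}
\RC(\varphi_t)=\fix(\varphi_t^{\HC})\cap\fix(\varphi_t^{\NC}).
\end{equation}
They also observed that Arnold's cat map violates the discrete-time version of this formula. That version was known for automorphisms of simply connected nilpotent groups \cite{Pat1} and for conjugations of linear semisimple groups \cite{CP}. Later work treated the larger, chain recurrent set of flows on decomposable groups \cite{DP}.

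Formula (\ref{old}) needs a correction even for flows, when the maximal central torus $T(G)$ is nontrivial. On the cylinder $G=\R\times\R/\Z$, the flow
\begin{equation}\label{cylinder}
\varphi_t(x,\theta)=(x,\theta+tx)
\end{equation}
is nilpotent and all its points are periodic, but it fixes only those with $x=0$.

The aim of this paper is to find the statement that holds without restrictions. We allow discrete time, maps that are neither injective nor surjective, and groups that are neither connected nor Lie. Call a sequence \emph{bounded} if its range is relatively compact, and \emph{divergent} if it visits each compact set only finitely many times. For an endomorphism $\alpha$ of $G$, put
$$M(\alpha):=\{x_0;\;\;(x_n)_{n\in\Z}\mbox{ is bounded and }\alpha(x_n)=x_{n+1}\mbox{ for all }n\in\Z\}.$$

\begin{theorem}\label{A}
Let $\alpha$ be a continuous endomorphism of a locally compact group $G$.
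\begin{enumerate}
\item For any $a\in G$, each positive orbit of the map $x\mapsto a\alpha(x)$ is either bounded or divergent.
\item The set $M(\alpha)$ is a closed subgroup, $\alpha$ preserves its Haar measure, and
$$\cl\RC(\alpha)=M(\alpha).$$
\item $\RC(\alpha)=M(\alpha)$ if and only if $e$ is the only $x\in M(\alpha)$ with $\alpha^n(x)\to e$.
\item If $\alpha=\varphi_1$ for a flow of automorphisms $\{\varphi_t\}_{t\in\R}$, then $\RC(\varphi_t)=\RC(\alpha)=M(\alpha)$.
\end{enumerate}
\end{theorem}

For $\alpha=\id$, item 1 is Weil's lemma on cyclic subgroups. It also implies that a nondiscrete group is compact if some affine map has a dense positive orbit in it. Results of that kind, which grew out of a question of Halmos, are due to Dani \cite{Dani1}, Aoki \cite{Aoki} and Kasuga \cite{Kas}; item 1 needs one cluster point instead of density. For totally disconnected groups, item 1 and the closedness of $M(\alpha)$ essentially belong to Willis' theory \cite{Wil}, which is one ingredient of our proof.

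On a connected Lie group, $M(\alpha)$ can be computed. It is contained in the closed connected subgroup $\alpha^{\dim G}(G)$, on which $\alpha$ is surjective, so nothing is lost by assuming surjectivity. Let $\ft$ be the Lie algebra of $T(G)$ and $\pi:G\to G/T(G)$ the projection.

\begin{theorem}\label{B}
Let $\alpha$ be a surjective endomorphism of a connected Lie group $G$. It induces an automorphism $\bar\alpha$ of $G/T(G)$, which has a Jordan decomposition $\bar\alpha_{\EC}\circ\bar\alpha_{\HC}\circ\bar\alpha_{\NC}$, and
$$\cl\RC(\alpha)=\pi^{-1}\left(\fix(\bar\alpha_{\HC})\cap\fix(\bar\alpha_{\NC})\right).$$
The set $\RC(\alpha)$ is closed if and only if all eigenvalues of $(d\alpha)_e|_{\ft}$ are roots of unity. For a flow of automorphisms of $G$,
\begin{equation}\label{new}
\RC(\varphi_t)=\left\{x\in\fix(\varphi_t^{\HC});\;\;\varphi_t^{\NC}(x)\in xT(G)\mbox{ for all }t\in\R\right\}.
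\end{equation}
\end{theorem}

When $\RC(\alpha)$ is not closed, Theorem \ref{pointwise} shows that recurrence of a given point is equivalent to recurrence of an explicit point under an endomorphism of a torus. We also determine, up to powers, when an automorphism can be decomposed on $G$ itself.

\begin{theorem}\label{Cc}
Let $\alpha$ be an automorphism of a connected Lie group $G$. Some power $\alpha^m$, $m\geq1$, has a Jordan decomposition if and only if $\lambda/|\lambda|$ is a root of unity for each eigenvalue $\lambda$ of $(d\alpha)_e|_{\ft}$.
\end{theorem}

Section 2 collects the background and the published results that we use. In Section 3 we prove Theorem \ref{A}, passing from Lie groups to almost connected groups and then to the general case. Section 4 deals with Jordan decompositions and contains the proofs of Theorems \ref{B} and \ref{Cc}. Both sections end with examples showing the limits of the results.

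\subsection*{Notations}
Spaces are Hausdorff, endomorphisms are continuous, automorphisms are homeomorphisms and flows are jointly continuous. We write $\N=\{1,2,\ldots\}$. The identity component and the center of $G$ are $G_0$ and $Z(G)$. The group $G$ is \emph{almost connected} if $G/G_0$ is compact. For a Lie group, $\fg$ is its Lie algebra and $\fz$ is the center of $\fg$.

\section{Preliminaries}

Let $f$ be a continuous self-map of a locally compact space. The \emph{positive orbit} of $x$ is the sequence $(f^n(x))_{n\geq0}$, and a \emph{full orbit} is a sequence $(x_n)_{n\in\Z}$ with $f(x_n)=x_{n+1}$. A positive orbit is divergent exactly when it has no cluster point. The \emph{recurrent set} $\RC(f)$ consists of the points that are cluster points of their own positive orbits. For a flow we use cluster points as $t\to+\infty$. Two elementary facts will be needed.

\begin{itemize}
\item[(F1)] For $m\in\N$, the positive orbit of $x$ under $f$ is bounded (divergent) if and only if its positive orbit under $f^m$ is. Indeed, $C\cup f(C)\cup\cdots\cup f^{m-1}(C)$ is compact whenever $C$ is.
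\item[(F2)] A recurrent point with bounded positive orbit lies on a bounded full orbit. Indeed, the cluster points of a bounded positive orbit form a compact set that $f$ maps onto itself.
\end{itemize}

If $x$ has bounded positive orbit and $u$ is an ultrafilter on $\N$, let $f^u(x)$ be the limit of $f^n(x)$ along $u$. We use the following standard properties of the idempotents of the semigroup $(\beta\N,+)$, see \cite[Chapters 5 and 19]{HS}.

\begin{itemize}
\item[(F3)] If $u$ is idempotent, then $f^u(f^u(x))=f^u(x)$. The point $x$ is recurrent if and only if $f^u(x)=x$ for some idempotent $u$. For any sequence $(n_k)$ in $\N$, some idempotent contains the set of all sums $n_{k_1}+\cdots+n_{k_j}$ with $k_1<\cdots<k_j$.
\end{itemize}

For an endomorphism $\alpha$ of a locally compact group, $B(\alpha)$ denotes the set of points with bounded positive orbit. Clearly $M(\alpha)\subset B(\alpha)$ are subgroups, and $\alpha(M(\alpha))=M(\alpha)$.

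\subsection{Linear maps}

An invertible linear map $A$ of a finite-dimensional real vector space $V$ is uniquely a commuting product $A=A_{\EC}A_{\HC}A_{\NC}$, where $A_{\EC}$ is semisimple with eigenvalues of modulus one, $A_{\HC}$ is diagonalizable with positive eigenvalues, and $A_{\NC}$ is unipotent. We write $A_{\HC}=\rme^{\DC_{\HC}}$ and $A_{\NC}=\rme^{\DC_{\NC}}$, with $\DC_{\HC}$ diagonalizable over $\R$ and $\DC_{\NC}$ nilpotent. All these maps are polynomials in $A$. If $A$ is an automorphism of a Lie algebra, then so are its three factors, and $\DC_{\HC},\DC_{\NC}$ are derivations. Put
$$V^-:=\{v\in V;\;A^nv\to0\}\qquad\mbox{and}\qquad V^{\EC}:=\fix(A_{\HC})\cap\fix(A_{\NC}).$$

\begin{lemma}\label{linear}
We have $B(A)=V^-\oplus V^{\EC}$ and $M(A)=V^{\EC}$, and all vectors outside $B(A)$ have divergent positive orbits. There is an inner product on $B(A)$ for which $A$ has norm at most one and is an isometry of $V^{\EC}$.
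\end{lemma}

\begin{proof}
For $v\neq0$ in the generalized $\lambda$-eigenspace of $V_{\C}$ we have $A^nv=\lambda^nP(n)$ for all $n\in\Z$. Here $P$ is a nonzero polynomial, which is constant exactly when $v$ is an eigenvector. This gives the assertions on orbits. For the inner product, take $\sum_{n\geq0}\langle A^nv,A^nw\rangle$ on $V^-$, take an $A_{\EC}$-invariant one on $V^{\EC}$, and make the two summands orthogonal.
\end{proof}

\subsection{Connected Lie groups}

For the general facts in this subsection we refer to \cite{HN}. Let $G$ be a connected Lie group and $p:\wt G\to G$ its universal covering. The kernel $\Gamma$ of $p$ is central and finitely generated, and $\exp:\fz\to Z(\wt G)_0$ is an isomorphism. The discrete group
$$\Lambda:=\{Z\in\fz;\;\exp_{\wt G}Z\in\Gamma\}$$
spans the Lie algebra $\ft$ of $T(G)$. We put $\wt T:=\exp_{\wt G}\ft$, which is the identity component of $p^{-1}(T(G))$. If $T(G)$ is trivial, then $\exp:\fz\to Z(G)_0$ is an isomorphism. The group $T(G/T(G))$ is always trivial \cite[Section 3]{Pat2}. The lift to $\wt G$ of an endomorphism $\alpha$ is denoted by $\wt\alpha$.

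\begin{lemma}\label{endo}
Let $\alpha$ be an endomorphism of $G$ and $d=\dim G$.
\begin{enumerate}
\item If $\alpha$ is surjective, then $\alpha(T(G))=T(G)$, and there is $m_0\in\N$ such that
\begin{equation}\label{gamma}
\gamma^{-1}\wt\alpha^m(\gamma)\in\exp_{\wt G}\Lambda\qquad\mbox{for all }\gamma\in\Gamma\mbox{ and }m\in m_0\N.
\end{equation}
If moreover $T(G)$ is trivial, then $\alpha$ is an automorphism.
\item In general, $\alpha^d(G)$ is closed and $\alpha$ maps it onto itself.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The lift $\wt\alpha$ is an automorphism, and $\ker\alpha\cong\Gamma/\wt\alpha(\Gamma)$. This group is finite, because $\Gamma$ and $\wt\alpha(\Gamma)$ have the same rank. So $\alpha$ is a finite covering, and in particular a proper map. It sends the center into the center, hence $T(G)$ into $T(G)$, and onto by dimension.

The real algebraic group $\Aut(\wt G)\cong\Aut(\fg)$ has finitely many components. Thus some $\wt\alpha^{m_0}$ lies in its identity component, which acts trivially on $Z(\wt G)/Z(\wt G)_0$. This proves (\ref{gamma}). If $T(G)$ is trivial, then $\Lambda=0$, so $\wt\alpha(\Gamma)=\Gamma$ and $\alpha$ is injective.

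2. Let $G'$ be $\alpha^d(G)$ with its Lie group topology. By Fitting's lemma, $\alpha|_{G'}$ is a surjective endomorphism of $G'$. It is therefore proper, as we just saw. The map $\alpha^d:G\to G'$ is continuous. For compact $C\subset G$, the set $C\cap G'$ is closed in $G'$ and lies in the compact set $(\alpha^d|_{G'})^{-1}(\alpha^d(C))$. Hence the inclusion $G'\to G$ is proper, and its image is closed.
\end{proof}

The next lemma linearizes all automorphisms on a single invariant neighborhood of $e$. Spectral domains of injectivity for $\exp$ are classical \cite{LT}; we also need properness.

\begin{lemma}\label{exp}
Assume that $T(G)$ is trivial, and let $\CC$ be the set of $X\in\fg$ such that $\ad(X)$ has spectral radius at most one. Then $\CC$ is a closed $\Aut(\fg)$-invariant neighborhood of $0$, and $\exp:\CC\to G$ is injective and proper.
\end{lemma}

\begin{proof}
The first assertion is clear. For $X\in\CC$, the spectrum of $\Ad(\exp X)$ lies in $\{\rme^\lambda;\;|\lambda|\leq1\}$, a compact subset of the open right half-plane. The principal logarithm is continuous on the operators with spectrum in this set, and
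$$\ad(X)=\log\Ad(\exp X).$$
If $X,Y\in\CC$ and $\exp X=\exp Y$, it follows that $X-Y\in\fz$. Then $\exp(X-Y)=e$, and so $X=Y$.

If $X_n\in\CC$ and $\exp X_n$ converges, then $\ad(X_n)$ converges. Thus $X_n=Y_n+Z_n$ with $Y_n$ convergent and $Z_n\in\fz$. Now $\exp Z_n=\exp X_n\exp(-Y_n)$ converges in the closed subgroup $Z(G)_0\cong\fz$, so $Z_n$ converges too.
\end{proof}

\subsection{Locally compact groups}

We rely on the following published results.

\begin{itemize}
\item[(T1)] An almost connected locally compact group $H$ has a largest compact normal subgroup $K(H)$, and $L=H/K(H)$ is a Lie group with finitely many components (Gleason, Yamabe, Iwasawa; see \cite{Iwa,MZ}). Note that $T(L_0)$ is compact and normal in $L$, hence trivial.
\item[(T2)] For a compact group $K$, the identity component of $\Aut(K)$ consists of inner automorphisms (Iwasawa \cite{Iwa}).
\item[(T3)] Let $\alpha$ be an automorphism of a compact group such that $\alpha^n(x)\to e$ only for $x=e$. Then $\alpha$ is distal, that is, $e$ is not in the closure of the orbit of any $x\neq e$ (Jaworski \cite{Jaw}).
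\item[(T4)] For a $1$-Lipschitz self-map of a metric space with compact closed balls, each positive orbit is bounded or divergent (Ca{\l}ka \cite{Cal}).
\item[(T5)] Let $\alpha$ be an endomorphism of a totally disconnected locally compact group. For a compact open subgroup $U$, let $U_-$ be the set of points whose positive orbit stays in $U$. Let $U_+$ be the set of points $x_0$ admitting a backward orbit $(x_n)_{n\leq0}$ in $U$. Both are compact subgroups. There is a \emph{tidy} subgroup $U$, that is, one for which $U=U_+U_-$ and $U_{--}:=\bigcup_{n\geq0}\alpha^{-n}(U_-)$ is closed (Willis \cite{Wil}; see also \cite[Section 1]{BGT}).
\end{itemize}

The following consequence of (T5) is also part of Willis' theory. We include its short proof.

\begin{lemma}\label{tidy}
If $U$ is tidy and the positive orbit of $x\in U$ is not divergent, then $x\in U_-$.
\end{lemma}

\begin{proof}
The compact group $Q=U_+\cap U_{--}$ is the increasing union of the closed subgroups $Q\cap\alpha^{-n}(U_-)$. By Baire's theorem and compactness, $\alpha^\ell(Q)\subset U_-$ for some $\ell$. Each point of $Q$ has an $\alpha^\ell$-preimage in $U_+$, and this preimage lies in $Q$. Therefore $Q\subset U_-$.

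Since $U=U_+U_-$, we may assume $x\in U_+$. There are $k$ and infinitely many $n>k$ with $\alpha^k(x)^{-1}\alpha^n(x)\in U=U_-U_+$. For such an $n$, write this element as $v_-v_+$ with $v_\pm\in U_\pm$. Following backward orbits in $U_+$, choose $x',w\in U_+$ with $\alpha^{n-k}(x')=x$ and $\alpha^n(w)=v_+$. Then $g=(x')^{-1}xw^{-1}$ lies in $U_+$ and $\alpha^n(g)=v_-$, so $g\in Q\subset U_-$. From $x=x'gw$ we get $\alpha^j(x)\in U$ for $0\leq j\leq n-k$. As $n$ is arbitrarily large, $x\in U_-$.
\end{proof}

\section{Recurrent points of endomorphisms}

In this section we prove Theorem \ref{A}. An affine map $f(x)=a\alpha(x)$ satisfies
\begin{equation}\label{affine}
f^n(xy)=f^n(x)\alpha^n(y).
\end{equation}
This identity lets us move the study of any orbit to a neighborhood of $e$.

\begin{lemma}\label{return}
Let $f(x)=a\alpha(x)$ be an affine map of a locally compact group, and let $O$ be a neighborhood of $e$. Suppose that the positive $f$-orbit of $x_0$ is not divergent. Then there are $m\in\N$ and $b\in O$ such that:
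\begin{enumerate}
\item the positive $\alpha$-orbit of $b$ is not divergent;
\item the positive orbit of $e$ under $g(h):=b\alpha^m(h)$ is not divergent, and if it is bounded, then so is the positive $f$-orbit of $x_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y$ be a cluster point of the orbit. Taking two of its terms close to $y$, we find a point $x$ of the orbit and $m\in\N$ with $b:=x^{-1}f^m(x)\in O$. By (\ref{affine}),
$$\alpha^n(b)=f^n(x)^{-1}f^m(f^n(x)),$$
and this sequence clusters at $y^{-1}f^m(y)$. Also $f^m(xh)=xg(h)$, so $f^{mn}(x)=xg^n(e)$. Item 2 now follows from (F1).
\end{proof}

\begin{proposition}\label{lie}
Let $L$ be a Lie group with $T(L_0)$ trivial, and let $\alpha\in\Aut(L)$. Then $M(\alpha)$ is closed, and $\alpha$ preserves a left-invariant Riemannian metric on it. Each positive orbit of a map $x\mapsto a\alpha(x)$, $a\in L$, is bounded or divergent.
\end{proposition}

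\begin{proof}
Let $A=(d\alpha)_e$. Since $\alpha^n(\exp X)=\exp(A^nX)$ and $A\CC=\CC$, Lemma \ref{exp} gives
$$B(\alpha)\cap\exp\CC=\exp(\CC\cap B(A)),\qquad M(\alpha)\cap\exp\CC=\exp(\CC\cap M(A)).$$
These sets are closed, and $\exp\CC$ is a neighborhood of $e$. A locally closed subgroup is closed, so $B(\alpha)$ and $M(\alpha)$ are closed subgroups, with Lie algebras $B(A)$ and $M(A)$. Extend the inner product of Lemma \ref{linear} to left-invariant metrics. Then $\alpha$ is an isometry of $M(\alpha)$ and is $1$-Lipschitz on $B(\alpha)_0$.

Given a nondivergent positive orbit of $x\mapsto a\alpha(x)$, apply Lemma \ref{return} with $O=\exp\CC$, and write $b=\exp X$ with $X\in\CC$. As $\exp|_{\CC}$ is proper, $(A^nX)_{n\geq0}$ is not divergent. So $X\in B(A)$ by Lemma \ref{linear}, and $b\in B(\alpha)_0$. Hence $g(h)=b\alpha^m(h)$ is a $1$-Lipschitz self-map of $B(\alpha)_0$, which is closed in $L$ and has compact closed balls. By (T4) the positive $g$-orbit of $e$ is bounded, and so is the given orbit.
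\end{proof}

Next we show that any endomorphism of an almost connected group reduces to this situation.

\begin{lemma}\label{reduction}
Let $\alpha$ be an endomorphism of an almost connected locally compact group $H$, and put $H^{(n)}=\cl\alpha^n(H)$. These groups are almost connected. For some $\ell$, the subgroup $K=K(H^{(\ell)})$ satisfies $\alpha(K)\subset K$, and $\alpha$ induces an automorphism of $H^{(\ell)}/K$.
\end{lemma}

\begin{proof}
The groups $H^{(n)}$ decrease, and $\alpha(H^{(n)})$ is dense in $H^{(n+1)}$. The component group of $H^{(n)}$ contains a dense continuous image of the compact group $H/H_0$, so it is compact.

The images of the $H^{(n)}$ in the Lie group $H/K(H)$ form a decreasing sequence of closed subgroups, each with finitely many components. Such a sequence stabilizes, since first the dimension and then the number of components does. Choose $\ell$ with $H^{(\ell)}K(H)=H^{(\ell+1)}K(H)$. As $K(H)\cap H^{(\ell)}\subset K$, we get $H^{(\ell)}=H^{(\ell+1)}K$. Thus $\alpha(H^{(\ell)})K$ is dense in $H^{(\ell)}$. This dense subgroup normalizes the compact subgroup $\alpha(K)K$, which is therefore normal in $H^{(\ell)}$. By maximality, $\alpha(K)\subset K$.

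The induced endomorphism $\alpha_L$ of $L=H^{(\ell)}/K$ has dense image. It is therefore bijective on the finite group $L/L_0$, and $\alpha_L(L_0)$ is dense in $L_0$. All iterates of $\alpha_L|_{L_0}$ then have dense image, so $\alpha_L(L_0)=L_0$ by item 2 of Lemma \ref{endo}. Since $T(L_0)$ is trivial, item 1 shows that $\alpha_L|_{L_0}$ is an automorphism. Hence so is $\alpha_L$.
\end{proof}

\begin{proposition}\label{almost}
Let $\alpha$ be an endomorphism of an almost connected locally compact group $H$.
\begin{enumerate}
\item Each positive orbit of a map $f(x)=a\alpha(x)$, $a\in H$, is bounded or divergent.
\item The subgroup $M=M(\alpha)$ is closed. It has compact identity neighborhoods $W_r$, $r>0$, such that $(\alpha|_M)^{-1}(W_r)=W_r$ and $\bigcap_rW_r$ is a subgroup.
\end{enumerate}
\end{proposition}

\begin{proof}
We keep the notation of Lemma \ref{reduction} and its proof. The projection $\rho:H^{(\ell)}\to L$ is proper.

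1. By (\ref{affine}), $f^{\ell+n}(x)=f^\ell(e)\alpha^\ell(f^n(x))$. The sequence $\alpha^\ell(f^n(x))$ is a positive orbit of the map $h\mapsto\alpha^\ell(a)\alpha(h)$ of $H^{(\ell)}$. It suffices to project it to $L$ and apply Proposition \ref{lie}.

2. The map $\alpha|_{H^{(\ell)}}$ is proper, because $\rho\circ\alpha=\alpha_L\circ\rho$ is. By Proposition \ref{lie}, $M'=\rho^{-1}(M(\alpha_L))$ is closed, and $\alpha(M')\subset M'$. So $M''=\bigcap_n\alpha^n(M')$ is closed, and compactness of the fibers of $\alpha|_{H^{(\ell)}}$ gives $\alpha(M'')=M''$. Each point of $M''$ thus lies on a full orbit in $M'$. This orbit is bounded, since its projection to $L$ is. Hence $M''\subset M$. Conversely, all full orbits lie in $H^{(\ell)}$, so $M\subset M'$, and $\alpha(M)=M$ gives $M\subset M''$. Therefore $M=M''$ is closed.

Finally, take an $\alpha_L$-invariant left-invariant metric on $M(\alpha_L)_0$. Let $W_r$ be the preimage under $\rho|_M$ of the closed ball of radius $r$ about the identity. These sets have the required properties, with $\bigcap_rW_r=K\cap M$.
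\end{proof}

We can now treat arbitrary locally compact groups.

\medskip

\begin{proof}[Proof of Theorem \ref{A}]
Let $q:G\to G/G_0$ be the projection, and let $U$ be tidy for the induced endomorphism of $G/G_0$. Put $O=q^{-1}(U)$ and $H=q^{-1}(U_-)$. Then $O$ is an open subgroup, $H$ is a closed almost connected subgroup, and $\alpha(H)\subset H$. By Lemma \ref{tidy},
\begin{equation}\label{trap}
\mbox{each point of $O$ with nondivergent positive $\alpha$-orbit lies in $H$.}
\end{equation}

{\bf Step 1:} Proof of item 1.

Given a nondivergent positive orbit, Lemma \ref{return} provides $m$ and $b\in O$. By (\ref{trap}) we have $b\in H$, so $g(h)=b\alpha^m(h)$ is an affine map of $H$. By Proposition \ref{almost} the positive $g$-orbit of $e$ is bounded, and so is the given orbit. Together with (F2), this also shows that $\RC(\alpha)\subset M:=M(\alpha)$.

\medskip
{\bf Step 2:} The structure of $M$.

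Let $(x_n)_{n\in\Z}$ be a bounded full orbit. It meets finitely many left cosets of $O$. If $x_i^{-1}x_j\in O$, then $x_i^{-1}x_j\in H$ by (\ref{trap}). So $(x_nH)_{n\in\Z}$ is a full orbit of the map $xH\mapsto\alpha(x)H$ that takes finitely many values. Some value is repeated at arbitrarily negative times, so this orbit is a single cycle. The coset $H$ is a fixed point of the map. Consequently, if one $x_n$ lies in $O$, then all of them lie in $H$.

It follows that $M\cap O=M(\alpha|_H)$, and that this open subgroup of $M$ is its own preimage under $\alpha|_M$. By Proposition \ref{almost}, $M$ is locally closed, hence closed. By the same proposition, $M$ has compact identity neighborhoods $W_r$ with
\begin{equation}\label{W}
(\alpha|_M)^{-1}(W_r)=W_r,
\end{equation}
whose intersection $K_1$ is a compact subgroup. As $\alpha(M)=M$, we also have $\alpha(K_1)=K_1$.

\medskip
{\bf Step 3:} Proof of item 2.

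In this step preimages are taken in $M$. Let $\mu$ be a left Haar measure of $M$. For $x\in M$ and $E\subset M$ we have $\alpha^{-1}(\alpha(x)E)=x\alpha^{-1}(E)$. Since $\alpha|_M$ is surjective, this identity and (\ref{W}) show that $\alpha|_M$ is proper and that $\alpha_*\mu$ is a left Haar measure. It agrees with $\mu$ on $W_1$, so $\alpha_*\mu=\mu$.

Fix $x\in M$, and let $C$ be the closure of its positive orbit. Then $Y=CW_1$ is a compact neighborhood of $x$ in $M$, and $Y\subset\alpha^{-1}(Y)$. These two sets have the same measure, so $\mu|_Y$ is a finite invariant measure for $\alpha|_Y$.

We conclude with the classical finite-sums argument (cf.\ \cite{Fur}), which needs no countability assumption. Let $F_0\subset Y$ be any compact neighborhood of $x$ in $M$. By Poincar\'e's recurrence theorem, we can choose $n_k\in\N$ successively so that the compact sets
$$F_k:=F_{k-1}\cap\alpha^{-n_k}(F_{k-1})$$
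have positive measure. For $z\in\bigcap_kF_k$ we have $\alpha^n(z)\in F_0$ whenever $n=n_{k_1}+\cdots+n_{k_j}$ with $k_1<\cdots<k_j$. Let $u$ be an idempotent containing the set of these sums. By (F3), $\alpha^u(z)$ is a recurrent point in $F_0$. So $\RC(\alpha)$ is dense in $M$.

\medskip
{\bf Step 4:} Proof of item 3.

A point $x\neq e$ with $\alpha^n(x)\to e$ is not recurrent. Conversely, suppose that $M$ has no such point. Then $\alpha|_{K_1}$ is injective, hence an automorphism, and it is distal by (T3). If the positive orbit of $g\in M$ clusters at $e$, then (\ref{W}) gives $g\in W_r$ for all $r$. So $g\in K_1$, and hence $g=e$.

Now take $x\in M$, an idempotent $u$, and $y=\alpha^u(x)\in M$. By (F3), $\alpha^u(y^{-1}x)=y^{-1}y=e$. Hence $x=y$, and $x$ is recurrent.

\medskip
{\bf Step 5:} Proof of item 4.

By joint continuity, a positive orbit of the flow is bounded, or tends to infinity, exactly when the corresponding orbit of $\alpha=\varphi_1$ does. By item 1, the positive orbit of a point of $\RC(\varphi_t)$ has compact closure, and by recurrence this closure contains the whole orbit. Thus $\RC(\alpha)\subset\RC(\varphi_t)\subset M$.

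It remains to check the condition in item 3. Let $x\in M$ satisfy $\alpha^n(x)\to e$. The flow preserves each coset of $G_0$. So $x$ lies in the open almost connected subgroup $O$, and the flow preserves $O$ and $K(O)$. Let $\alpha'$ be the automorphism of $O/K(O)$ induced by $\alpha$. The image of $x$ lies in $M(\alpha')$, where $\alpha'$ is an isometry by Proposition \ref{lie}. Hence $x\in K(O)$. By (T2), $\alpha$ is inner on the compact group $K(O)$, so it preserves a basis of identity neighborhoods there. Therefore $x=e$.
\end{proof}

\begin{example}
Theorem \ref{A} does not extend in any of the following three directions.
\begin{enumerate}
\item \emph{Groups that are not locally compact.} Twice the backward shift on $\ell^2$ has a dense positive orbit (Rolewicz's example). Such an orbit is recurrent and unbounded.
\item \emph{Several commuting automorphisms.} Under the action $(m,n)\cdot x=2^m3^nx$ of $\Z^2$ on $\R$, every point is recurrent, but only $0$ has a bounded orbit.
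\item \emph{Nonwandering points.} Let $(\alpha P)(s)=P(s+1)$ on the real polynomials of degree at most three. The orbit of $P(s)=s$ is divergent. But $P_n(s)=s(1-s/n)(1-2s/n)$ satisfies $P_n\to P$ and $\alpha^nP_n\to P$, so $P$ is nonwandering.
\end{enumerate}
\end{example}

\section{Jordan decomposition}

From now on $G$ is a connected Lie group, $\alpha$ is a surjective endomorphism, and $A=(d\alpha)_e$. An automorphism $\alpha$ \emph{has a Jordan decomposition} if $A_{\EC},A_{\HC},A_{\NC}$ are the differentials of automorphisms $\alpha_{\EC},\alpha_{\HC},\alpha_{\NC}$ of $G$. The lift $\wt\alpha$ always has one, and $\wt\alpha_{\EC}$ generates a relatively compact subgroup of $\Aut(\wt G)$. We denote by $\psi_t^{\HC}$ and $\psi_t^{\NC}$ the flows of automorphisms with derivations $\DC_{\HC}$ and $\DC_{\NC}$, both on $\wt G$ and on any quotient to which they descend.

The first lemma says that the drift seen in (\ref{cylinder}) cannot occur for hyperbolic flows.

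\begin{lemma}\label{drift}
Let $x\in\wt G$ and $Z\in\fz\cap\ker\DC_{\HC}$. If $\psi_t^{\HC}(x)=x\exp(tZ)$ for all $t\in\R$, then $Z=0$.
\end{lemma}

\begin{proof}
The simply connected group $\wt G\rtimes_{\psi^{\HC}}\R$ has Lie algebra $\hat\fg=\fg\oplus\R Y$, with $[Y,X]=\DC_{\HC}X$ for $X\in\fg$. The element $Z$ is central in $\hat\fg$, and the hypothesis reads $\Ad(x^{-1})Y=Y+Z$. By Ado's theorem we may regard $\hat\fg$ as an algebra of matrices. Let $g$ be the image of $x^{-1}$ under the corresponding representation of the group. Then $g^nYg^{-n}=Y+nZ$ for all $n$. These matrices have the same eigenvalues, and $Y$ commutes with $Z$, so $Z$ is a nilpotent matrix.

Let $Y_{\NC}$ be the nilpotent part of the matrix $Y$. The map $\ad(Y_{\NC})$ preserves $\hat\fg$ and restricts to the nilpotent part of $\ad(Y)|_{\hat\fg}$, which is zero. So $Y_{\NC}$ commutes with $\hat\fg$ and, by connectedness, with $g$. Taking nilpotent parts in $gYg^{-1}=Y+Z$ gives $Y_{\NC}=Y_{\NC}+Z$.
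\end{proof}

\begin{proposition}\label{notorus}
If $T(G)$ is trivial, then $\alpha$ is an automorphism with a Jordan decomposition, and
$$M(\alpha)=\fix(\alpha_{\HC})\cap\fix(\alpha_{\NC}).$$
Moreover, the flows $\psi_t^{\HC}$ and $\psi_t^{\NC}$ descend to $G$ and fix $M(\alpha)$ pointwise.
\end{proposition}

\begin{proof}
By Lemma \ref{endo}, $\alpha$ is an automorphism.

{\bf Case 1:} The two flows descend to $G$.

Then $\alpha$ has a Jordan decomposition, with $\alpha_{\HC}=\psi_1^{\HC}$ and $\alpha_{\NC}=\psi_1^{\NC}$. A common fixed point $x$ of these two maps has the bounded full orbit $(\alpha_{\EC}^n(x))_{n\in\Z}$.

Conversely, let $x\in M(\alpha)$. Then $\Ad(\alpha^n(x))=A^n\Ad(x)A^{-n}$ is bounded for $n\in\Z$. The Jordan factors of conjugation by $A$ are the conjugations by the factors of $A$. So Lemma \ref{linear} shows that $\Ad(x)$ commutes with $A_{\HC}$ and $A_{\NC}$, hence with $\DC_{\HC}$ and $\DC_{\NC}$. Let $\psi_t$ be either flow. We get $\Ad(\psi_t(x))=\Ad(x)$, so
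$$x^{-1}\psi_t(x)=\exp Z_t$$
for a continuous curve $Z_t\in\fz$. The flow commutes with $\alpha$, so it preserves the subgroup $M(\alpha)$. Thus $\exp Z_t\in M(\alpha)$, and Lemma \ref{linear} gives $Z_t\in\ker\DC_{\HC}\cap\ker\DC_{\NC}$. Consequently $Z_{t+s}=Z_t+Z_s$. We conclude that
$$\psi_t^{\HC}(x)=x\exp(tZ_{\HC})\qquad\mbox{and}\qquad\psi_t^{\NC}(x)=x\exp(tZ_{\NC}),$$
with $Z_{\HC},Z_{\NC}\in\fz\cap\ker\DC_{\HC}\cap\ker\DC_{\NC}$. The first identity lifts to $\wt G$, so $Z_{\HC}=0$ by Lemma \ref{drift}. Then $x\exp(nZ_{\NC})=\alpha_{\EC}^{-n}(\alpha^n(x))$ is bounded, which forces $Z_{\NC}=0$.

{\bf Case 2:} The general case.

By (\ref{gamma}), each $\gamma\in\Gamma$ is periodic under $\wt\alpha$, so $\Gamma\subset M(\wt\alpha)$. By Case 1 applied to $\wt G$, both flows fix $\Gamma$ pointwise. Hence they descend to $G$, and Case 1 applies.
\end{proof}

\begin{remark}
The passage through $\Ad$ to a curve in the center, and the descent from $\wt G$, are ideas of \cite{ADJ}. The existence of the decomposition in Proposition \ref{notorus} also follows from Dani's theorem that $\Aut(G)$ is almost algebraic when $T(G)$ is trivial; see \cite[Section 2]{Dani2}, which contains related results on locally closed orbits.
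\end{remark}

We return to a general $G$. By Lemma \ref{endo}, $\alpha$ induces a surjective endomorphism $\bar\alpha$ of $G/T(G)$, to which Proposition \ref{notorus} applies. Every point of $G$ lies on a full orbit, and $\pi$ is proper. Therefore
\begin{equation}\label{M}
M(\alpha)=\pi^{-1}(M(\bar\alpha))=\pi^{-1}\left(\fix(\bar\alpha_{\HC})\cap\fix(\bar\alpha_{\NC})\right).
\end{equation}

\begin{lemma}\label{normal}
Let $\wt x\in p^{-1}(M(\alpha))$. The flows $\psi_t^{\HC}$ and $\psi_t^{\NC}$ preserve the coset $\wt x\wt T$. There are $y\in\wt G$ and $s,z\in\ft$ such that
$$\wt x=y\exp s,\qquad y\in\fix(\psi_t^{\HC}),\qquad\wt\alpha_{\NC}(y)=y\exp z,\qquad A_{\HC}z=z.$$
\end{lemma}

\begin{proof}
By Proposition \ref{notorus}, the induced flows on $G/T(G)$ fix $\pi(p(\wt x))$. So for either flow the curve $\wt x^{-1}\psi_t(\wt x)$ stays in the identity component $\wt T$ of $p^{-1}(T(G))$.

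Identify $\wt x\wt T$ with $\ft$ by $v\mapsto\wt x\exp v$. Then $\psi_t^{\HC}$ is the flow of an affine vector field $v\mapsto\DC_{\HC}v+b$. As $\DC_{\HC}|_{\ft}$ is diagonalizable, $b=\DC_{\HC}s+Z$ with $s\in\ft$ and $Z\in\ft\cap\ker\DC_{\HC}$. The point $y=\wt x\exp(-s)$ satisfies $\psi_t^{\HC}(y)=y\exp(tZ)$, so it is fixed, by Lemma \ref{drift}. Define $z\in\ft$ by $\wt\alpha_{\NC}(y)=y\exp z$. Both $y$ and $\wt\alpha_{\NC}(y)$ are fixed by $\wt\alpha_{\HC}$, so $A_{\HC}z=z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The first assertions follow from Proposition \ref{notorus}, equation (\ref{M}) and item 2 of Theorem \ref{A}.

Suppose that $\RC(\alpha)$ is closed. Since $T(G)\subset M(\alpha)$, item 3 of Theorem \ref{A} shows that $\alpha|_{T(G)}$ is injective and that $A|_{\ft}$ has no eigenvalue of modulus less than one. Injectivity gives $\det A|_{\ft}=\pm1$, so all eigenvalues of this integer matrix have modulus one. By Kronecker's theorem they are roots of unity.

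Conversely, assume that they are roots of unity. Then $\alpha|_{T(G)}$ is an automorphism. Let $x\in M(\alpha)$ satisfy $\alpha^n(x)\to e$. By Proposition \ref{lie}, $\bar\alpha$ is an isometry of $M(\bar\alpha)$, so $x\in T(G)$. For large $n$ we can write $\alpha^n(x)=\exp w_n$ with $w_n\in\ft$, $w_n\to0$ and $w_{n+1}=Aw_n$. This forces $w_n=0$, so $x=e$. By item 3 of Theorem \ref{A}, $\RC(\alpha)=M(\alpha)$.

Finally, let $\alpha=\varphi_1$ for a flow with derivation $\DC$. Then $\DC_{\HC}$ and $\DC_{\NC}$ are the hyperbolic and nilpotent parts of $\DC$. The lifted flow fixes the discrete group $\Gamma$ pointwise. Hence $\DC$ and $\DC_{\HC}$ vanish on $\ft$. Also, by Proposition \ref{notorus} applied to $\wt G$, the flows $\psi_t^{\HC}$ and $\psi_t^{\NC}$ fix $\Gamma$, so they descend to the Jordan components $\varphi_t^{\HC}$ and $\varphi_t^{\NC}$. By Lemma \ref{normal}, $M(\alpha)$ is contained in the right-hand side of (\ref{new}). The opposite inclusion follows from (\ref{M}). It remains to apply item 4 of Theorem \ref{A}.
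\end{proof}

\begin{remark}
Formula (\ref{new}) reduces to (\ref{old}) if $T(G)$ is trivial or if $\DC_{\NC}=0$. The step of \cite{ADJ} that fails for (\ref{cylinder}) is Case 2 in the proof of Theorem 3.3, which lifts fixed points in $G/T(G)$ to fixed points in $G$. The existence of the Jordan decomposition of flows proved there is not affected.
\end{remark}

\begin{remark}
Patr\~ao \cite{Pat2} proved that a surjective endomorphism has the same topological entropy as its restriction to $T(G)$. So Theorem \ref{B} says that $\RC(\alpha)$ is closed exactly when the entropy of $\alpha$ is zero.
\end{remark}

We now identify the recurrent points inside $M(\alpha)$. Let $r=\dim\ft$, and let $\chi$ be the characteristic polynomial of $A|_{\ft}$, which is monic with integer coefficients. Let $\widehat T$ be the group of sequences $(\tau_n)_{n\geq0}$ in $T(G)$ that satisfy the linear recurrence with characteristic polynomial $\chi^2$. The first $2r$ terms identify $\widehat T$ with the torus $T(G)^{2r}$, and the shift $\sigma$ is an endomorphism of it.

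\begin{theorem}\label{pointwise}
Let $x\in M(\alpha)$. Choose a lift of $x$ and $y,s,z$ as in Lemma \ref{normal}, and put
$$v_n:=A^ns+A_{\EC}^n\sum_{j=0}^{n-1}A_{\NC}^jz,\qquad\tau:=(\exp_Gv_n)_{n\geq0}.$$
Then $\tau\in\widehat T$, and $x\in\RC(\alpha)$ if and only if $\tau\in\RC(\sigma)$. In particular, if $A|_{\ft}$ has no eigenvalue of modulus one, then
$$\RC(\alpha)=p\left(\fix(\wt\alpha_{\HC})\cap\fix(\wt\alpha_{\NC})\right)\cdot\RC\left(\alpha|_{T(G)}\right).$$
\end{theorem}

\begin{proof}
The sequence $A^ns$ satisfies the recurrence given by $\chi$. Since $A_{\HC}z=z$, the vector $z$ is a sum of generalized eigenvectors in $\ft_{\C}$ for eigenvalues $\lambda$ of modulus one. If $\lambda$ has multiplicity $k$ in $\chi$, its contribution to the second term of $v_n$ is $\lambda^n$ times a polynomial in $n$ of degree at most $k$. This satisfies the recurrence given by $(X-\lambda)^{k+1}$, a divisor of $\chi^2$. Hence $\tau\in\widehat T$.

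By Lemma \ref{normal},
$$\alpha^n(x)=p\left(\wt\alpha_{\EC}^n(y)\right)\tau_n,\qquad n\geq0.$$
Let $u$ be an idempotent ultrafilter. The limit of $\wt\alpha_{\EC}^n$ along $u$ is an idempotent of a compact group, so it is the identity. Therefore
$$\alpha^k(\alpha^u(x))=p\left(\wt\alpha_{\EC}^k(y)\right)(\sigma^u\tau)_k,\qquad k\geq0.$$
Comparing the two formulas, we see that $\alpha^u(x)=x$ if and only if $\sigma^u\tau=\tau$. The equivalence follows from (F3).

Under the last hypothesis, $z=0$. So $y\in\fix(\wt\alpha_{\HC})\cap\fix(\wt\alpha_{\NC})$, and $\tau$ is the positive orbit of $\exp_Gs$. By Proposition \ref{notorus} applied to $\wt G$, every such $y$ and every $s\in\ft$ occur in this way, and the formula follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cc}]
The Jordan factors of $A^m$ are the $m$-th powers of those of $A$, and the eigenvalues of $A_{\EC}|_{\ft}$ are the numbers $\lambda/|\lambda|$. If $\alpha^m$ has a Jordan decomposition, then $A_{\EC}^m|_{\ft}$ preserves the lattice $\Lambda$. It also generates a relatively compact group, so it has finite order.

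For the converse, replace $\alpha$ by a power so that $A_{\EC}|_{\ft}=\id$ and (\ref{gamma}) holds with $m=1$. Fix $\gamma\in\Gamma$. The coset $\gamma\wt T$ is preserved by $\wt\alpha$. By Lemma \ref{normal} it is preserved by $\wt\alpha_{\HC}$ and $\wt\alpha_{\NC}$, and hence also by $\wt\alpha_{\EC}$. The last map acts on it as a translation with bounded orbits, so $\wt\alpha_{\EC}$ is the identity there.

Identify $\gamma\exp v$ with $(v,1)\in\ft\oplus\R$, and extend our affine maps of $\gamma\wt T$ to linear maps of $\ft\oplus\R$. In a basis of $\Lambda\oplus\Z$, the map $\wt\alpha$ becomes an integer matrix. The map $\wt\alpha_{\NC}$ becomes unipotent. The map $\wt\alpha_{\HC}$ becomes diagonalizable, because it has a fixed point in $\gamma\wt T$ by Lemma \ref{normal}. So the matrix of $\wt\alpha_{\NC}$ is the unipotent part of a rational matrix, and is itself rational. The entries of its $k$-th power are rational polynomials in $k$ with integer values at $k=0$. They are therefore integers for all $k\in m_\gamma\Z$, for some $m_\gamma\in\N$. For these $k$ we have $\wt\alpha_{\NC}^k(\gamma)\in\gamma\exp\Lambda\subset\Gamma$.

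Let $m$ be a common multiple of the $m_\gamma$ over a finite generating set of $\Gamma$. Using $k=\pm m$ we get $\wt\alpha_{\NC}^m(\Gamma)=\Gamma$. As $\wt\alpha$ and $\wt\alpha_{\EC}$ also map $\Gamma$ onto itself, all three factors of $\wt\alpha^m$ descend to automorphisms of $G$.
\end{proof}

Our last example explains why Theorem \ref{A} is stated in terms of bounded orbits. On a Lie group with two components, even a flow may have no Jordan decomposition.

\begin{example}
Let $S=\R\ltimes\R^2$, where $s\in\R$ acts by $\rme^{sJ}$ with $J=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Let $L=(S\times S)\rtimes\{e,\kappa\}$, where $\kappa$ exchanges the factors, and let $\varphi_t$ be conjugation by the element $(t,0)$ of the first factor. The hyperbolic part $\DC_{\HC}$ of its derivation is the identity on the first copy of $\R^2$ and zero on the second factor. Suppose that $\DC_{\HC}$ were the derivation of a flow of automorphisms $\psi_t$ of $L$. Then $\psi_t(\kappa)\kappa^{-1}$ would lie in $S\times S$, and
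$$\Ad(\psi_t(\kappa)\kappa^{-1})=\rme^{t\DC_{\HC}}\Ad(\kappa)\rme^{-t\DC_{\HC}}\Ad(\kappa)^{-1}$$
would act on the first copy of $\R^2$ as the scalar $\rme^t$. For $t\neq0$ this is not of the form $\rme^{sJ}$, a contradiction.
\end{example}

\end{document}
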